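# A short proof of the Wei–Wu theorem on the critical scalar field equation in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the equation $-\Delta u+u=t|u|^{q-2}u+u^5$ in $\mathbb R^3$ with $2<q\le4$, Wei and Wu found a threshold in $t$ for the existence of ground states. For $q<4$ and large $t$ they also found a second positive solution and its blow-up rate. We give a short, self-contained proof of their whole theorem. It rests on one elementary pointwise estimate, valid for every positive radial solution and every $t$. The second solution then comes from the connectedness of a path made of three segments.

## 1. Introduction

Let $2<q\le 4$ and $t>0$. We consider real solutions of
$$-\Delta u+u=t|u|^{q-2}u+u^5,\qquad u\in H^1(\mathbb R^3).\tag{1}$$
Put $\|u\|^2=\|\nabla u\|_2^2+\|u\|_2^2$ and
$$J_t(u)=\frac12\|u\|^2-\frac tq\|u\|_q^q-\frac16\|u\|_6^6,\qquad \mathcal N_t=\{u\neq0: J_t'(u)u=0\},\qquad m(t)=\inf_{\mathcal N_t}J_t .$$
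A *ground state* is a nontrivial solution of (1) with $J_t(u)=m(t)$. Throughout, the constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ are positive and depend only on $q$.

**Theorem 1** (Wei–Wu [13, Theorem 1.2]). *Let $2<q\le4$.*

*(i) There is $t_q^*\in(0,\infty)$ such that (1) has a ground state for $t>t_q^*$ and has none for $0<t<t_q^*$. If $q<4$, it also has a ground state for $t=t_q^*$.*

*(ii) If $q<4$, then for all sufficiently large $t$ equation (1) has two positive radial solutions $u_{t,1}$ and $u_{t,2}$. The first is a ground state, and*
$$\|u_{t,1}\|_\infty\asymp t^{-\frac1{q-2}},\qquad 
\|u_{t,2}\|_\infty\asymp\begin{cases}t^{\frac1{q-2}},&2<q<3,\\ t\log t,&q=3,\\ t^{\frac1{4-q}},&3<q<4.\end{cases}$$

The theorem makes no assertion about $q=4$, $t=t_4^*$, and neither do we.

### Previous work

Ground states were already known to exist for large $t$; see for example [3]. The second solution was conjectured on numerical evidence by Dávila, del Pino and Guerra [8].

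Wei and Wu [13] prove (i) by blow-up analysis. They use concentration-compactness for Sobolev minimizing sequences, convergence to an Aubin–Talenti bubble, Moser iteration and uniform decay estimates. For (ii) they take from their paper [14] a solution of a mass-constrained variational problem, together with its sharp asymptotics, and rescale it. They take the size of $u_{t,1}$ from Ma and Moroz [10].

Akahori, Ibrahim, Kikuchi and Nawa [1] also proved (i), using a modulated decomposition near the bubble and resolvent estimates for the linearized operator. More recently, [2] studied exact multiplicity, nondegeneracy and Morse indices at small frequency, which corresponds to large $t$. Those finer questions are not part of Theorem 1.

### What is new

We deduce all of Theorem 1 from the following estimate. It assumes nothing about the energy of the solution or the size of $t$.

**Theorem 2.** *Let $2<q\le4$ and $t>0$, and let $u$ be any positive radial solution of (1). Put $M=u(0)$ and $\varepsilon=(tM^{q-2}+M^4)^{-1/2}$. Then $M=\|u\|_\infty$ and*
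$$\frac{M\varepsilon}{r+\varepsilon}\,e^{-r}\ \lesssim\ u(r)\ \lesssim\ \frac{M\varepsilon}{r+\varepsilon}\,e^{-r/3}\qquad(r\ge0).\tag{2}$$
*Moreover, at least one of the following holds:*

* **(A)** *$M\lesssim1$ and $t\asymp M^{2-q}$.*
* **(B)** *$M\gtrsim1$, $\|u\|_6\gtrsim1$ and $t\asymp h(M)$, where*
$$h(M)=\begin{cases}M^{q-2},&2<q<3,\\ M/\log(2+M),&q=3,\\ M^{4-q},&3<q\le4.\end{cases}$$

The simplification has two sources.

1. The scale $\varepsilon$ accounts for both nonlinear terms, and a Sturm comparison then makes (2) uniform over all solutions. Thus one ODE computation replaces the separate asymptotic analyses for $t\to0$, for $t\to t_q^*$, and for each of the two solutions as $t\to\infty$.
2. Given Theorem 2, the second solution follows from connectedness in the $(t,M)$-plane.

We need no mass-constrained problem, blow-up limit, classification of Sobolev extremals or linearized operator.

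Several ingredients are borrowed, and are proved here in the form we need. The shooting framework goes back to Berestycki, Lions and Peletier [5]. Inequality (10) below is of the type introduced by Atkinson and Peletier [4]. Wei and Wu [13] also insert pointwise bounds into the Pohozaev identity, along concentrating sequences. Lemma 4 is the classical compactness argument of Brezis, Nirenberg and Lieb [6, 7]. The threshold is defined through the monotonicity of $m$, as in [1, 13].

### Standard tools

Besides elementary ODE theory and the Sobolev inequality, we use the following textbook facts.

* Schwarz symmetrization preserves $L^p$ norms and does not increase $\|\nabla u\|_2$ [9].
* The radial subspace of $H^1(\mathbb R^3)$ embeds compactly in $L^p$ for $2<p<6$ [11].
* If $u_n$ is bounded in $L^6$ and $u_n\to u$ a.e., then $\|u_n\|_6^6=\|u\|_6^6+\|u_n-u\|_6^6+o(1)$ (the Brezis–Lieb lemma [6]).
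* Weak solutions of (1) are $C^2$, and nontrivial nonnegative ones are positive [12, Appendix B].

## 2. The radial equation

Let
$$f(s)=t|s|^{q-2}s+s^5-s,\qquad F(s)=\frac tq|s|^q+\frac16s^6-\frac12s^2 .$$
For $s>0$, the quotient $f(s)/s$ is increasing and $sf(s)>2F(s)$. In particular,
$$s>0\ \text{ and }\ F(s)\ge0\quad\Longrightarrow\quad f(s)>0.\tag{3}$$

For $(t,M)\in(0,\infty)^2$, let $u$ solve
$$u''+\frac2ru'+f(u)=0,\qquad u(0)=M,\quad u'(0)=0.\tag{4}$$
This is the Volterra equation $u(r)=M-\int_0^r s(1-s/r)f(u(s))\,ds$ with $f\in C^1$, so it has a unique local solution. The energy
$$E=\tfrac12u'^2+F(u)$$
satisfies $E'=-2u'^2/r\le0$. Since $F(s)\to\infty$ as $|s|\to\infty$, the solution is global. The pair $(u,u')$ depends continuously on $(t,M)$, locally uniformly in $r$.

Partition the quadrant of parameters $(t,M)$ into three sets:

* $Z$: $u$ has a zero;
* $P$: $u>0$ everywhere and $E<0$ somewhere;
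* $G$: $u>0$ and $E\ge0$ everywhere.

**Lemma 1.** *The sets $Z$ and $P$ are open, and $P$ contains every $(t,M)$ with $F(M)<0$. The function $u$ is a positive solution of (1) if and only if $(t,M)\in G$. In that case $u'<0$ on $(0,\infty)$, both $u$ and $u'$ decay exponentially, and*
$$u'\le-u/2\quad\text{wherever}\quad tu^{q-2}+u^4\le3/4.\tag{5}$$

*Proof.* Zeros of $u$ are simple by uniqueness, so $Z$ is open. At a zero we have $E\ge0$, and $E$ is nonincreasing. Hence $(t,M)\in P$ if and only if there is $R\ge0$ with $u>0$ on $[0,R]$ and $E(R)<0$. This condition is open, and it holds with $R=0$ if $F(M)<0$.

If $u$ is a positive solution of (1), then $r^2E$ is integrable on $(0,\infty)$. Since $E$ is nonincreasing, $E\ge0$.

Conversely, let $(t,M)\in G$. At every critical point of $u$, including $r=0$, we have $F(u)=E\geq0$, so $u''<0$ by (3) and (4). Thus $u'$ is negative for small $r>0$ and cannot return to $0$. So $u$ decreases to a limit $\ell\ge0$. Then $u'^2=2E-2F(u)$ has a limit, which must be $0$. It follows that $F(\ell)\ge0$ and that $u''\to-f(\ell)$, which forces $f(\ell)=0$. By (3), $\ell=0$.

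The inequality $E\ge0$ gives $u'^2\ge u^2(1-tu^{q-2}-u^4)$. This proves (5), and hence the exponential decay of $u$. For large $r$, (4) shows that $u$ is convex, so $|u'(r)|\le u(r-1)$. Thus $u'$ also decays exponentially, and $u\in H^1(\mathbb R^3)$. ∎

## 3. Proof of Theorem 2

For any $(t,M)$ we write
$$\varepsilon=(tM^{q-2}+M^4)^{-1/2},\qquad\delta=M\varepsilon .$$
Note that $f(M)=M(\varepsilon^{-2}-1)$.

**Lemma 2** (lower bound). *If $(t,M)\notin Z$ and $\varepsilon<1$, then*
$$u(r)\ge\frac56\,\frac{\delta e^{-r}}{r+\varepsilon}\quad(r\ge0)\qquad\text{and}\qquad t\delta^{q-2}\lesssim1 .$$

*Proof.* Since $f(M)>0$, the function $F$ is strictly increasing on $[M,\infty)$. As $F(u)\le E\le F(M)$, we have $0<u\le M$. Hence $-(r^2u')'=r^2f(u)\le r^2M\varepsilon^{-2}$. Integrating twice gives
$$u(r)\ge M\Big(1-\frac{r^2}{6\varepsilon^2}\Big)\ge\frac56M\qquad(0\le r\le\varepsilon).\tag{6}$$

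The function $v=ru$ satisfies
$$v''+(tu^{q-2}+u^4-1)v=0.\tag{7}$$
So $w=e^rv$ satisfies $(e^{-2r}w')'=e^{-r}(v''-v)\le0$. If $w'(r_0)<0$ for some $r_0$, then $w'\le w'(r_0)$ on $[r_0,\infty)$, which contradicts $w>0$. Therefore $w$ is nondecreasing, and
$$re^ru(r)\ge w(\varepsilon)\ge\tfrac56\delta\qquad(r\ge\varepsilon).$$
Together with (6), this proves the first claim.

In particular, $u\ge\delta/7$ on $[0,1]$. If $t(\delta/7)^{q-2}>1+\pi^2$, Sturm comparison of (7) with the solution $\sin\pi r$ of $y''+\pi^2y=0$ would give a zero of $v$ in $(0,1)$. This proves the second claim. ∎

**Lemma 3** (upper bound). *If $(t,M)\in G$, then $\varepsilon<1$, $u(r)\lesssim\delta e^{-r/3}/(r+\varepsilon)$ for $r\geq0$, and the Pohozaev identity holds:*
$$\|u\|_2^2=\frac{6-q}{2q}\,t\,\|u\|_q^q.\tag{8}$$

*Proof.* From $F(M)=E(0)\ge0$ we get $\frac12\le\frac tqM^{q-2}+\frac16M^4\le\frac1q\varepsilon^{-2}$. Thus $\varepsilon^2\le2/q<1$, and $f(M)/M\asymp\varepsilon^{-2}$.

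Set
$$H=r^3u'^2+r^2uu'+\tfrac13r^3uf(u).$$
Direct differentiation using (4) gives
$$H'=\frac{r^3}{3}u'\,\big(uf'(u)-5f(u)\big)=\frac{r^3}3\,(-uu')\,\big[(6-q)tu^{q-2}-4\big],
\qquad
\Big(\frac{-u'}{ru^3}\Big)'=\frac{3H}{r^4u^4}.\tag{9}$$
By Lemma 1, $H(0)=H(\infty)=0$. Integrating by parts,
$$0=\int_0^\infty H'\,dr=\int_0^\infty r^2\Big(\frac{6-q}{q}\,tu^q-2u^2\Big)dr,$$
which is (8).

In (9) we have $-uu'>0$, and the square bracket is decreasing in $r$. So $H'$ changes sign at most once, from positive to negative. Since $H$ vanishes at both ends, $H\ge0$. By (9), $-u'/(ru^3)$ is therefore at least its limit at $r=0$, which is $f(M)/(3M^3)$. Equivalently, $(u^{-2})'\ge2rf(M)/(3M^3)$. Integrating,
$$u(r)\le M\Big(1+\frac{f(M)}{3M}r^2\Big)^{-1/2}\lesssim\frac{\delta}{r+\varepsilon}.\tag{10}$$

Now $t\delta^{q-2}\lesssim1$ by Lemma 2, and $\delta^4=M^4\varepsilon^4\le\varepsilon^2<1$. So (10) gives $tu^{q-2}+u^4\lesssim r^{2-q}+r^{-4}$. Hence (5) applies on $[R,\infty)$ for some $R\ge1$ that depends only on $q$. For $r\ge R$ we obtain
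$$u(r)\le u(R)e^{-(r-R)/2}\lesssim\delta e^{-r/2}\lesssim\frac{\delta e^{-r/3}}{r+\varepsilon}.$$
For $r\le R$ the required bound follows from (10). ∎

*Proof of Theorem 2.* Lemmas 1–3 give $M=\|u\|_\infty$, $\varepsilon<1$ and (2). Integrating (2), we find
$$\|u\|_2^2\asymp\delta^2,\qquad\|u\|_q^q\asymp\delta^qI(\varepsilon),\qquad 
I(\varepsilon):=\begin{cases}1,&q<3,\\ \log(2/\varepsilon),&q=3,\\ \varepsilon^{3-q},&q>3.\end{cases}$$
So (8) becomes
$$t\,(M\varepsilon)^{q-2}\,I(\varepsilon)\asymp1.\tag{11}$$

Suppose first that $tM^{q-2}\ge M^4$. Then $tM^{q-2}\asymp\varepsilon^{-2}$. Since $I(\varepsilon)\gtrsim\varepsilon^{3-q}$ in all three cases, (11) gives
$$1\asymp\varepsilon^{q-4}I(\varepsilon)\gtrsim\varepsilon^{-1}.$$
Thus $\varepsilon\asymp1$, and $M^4\le tM^{q-2}\asymp1$. This is (A).

Suppose instead that $tM^{q-2}<M^4$. Then $\varepsilon\asymp M^{-2}$, so $M\gtrsim1$. Now (11) reads $t\asymp M^{q-2}/I(\varepsilon)\asymp h(M)$. Finally, (6) gives $\|u\|_6^6\gtrsim M^6\varepsilon^3\asymp1$. This is (B). ∎

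Both alternatives force $t\gtrsim1$. Also, $h(M)\to\infty$ as $M\to\infty$ if $q<4$. This gives two consequences.

* **(C1)** There is $t_0\in(0,2/3)$ such that (1) has no positive radial solution for $0<t\le t_0$.
* **(C2)** If $q<4$ and $T>0$, the positive radial solutions of (1) with $0<t\le T$ are uniformly bounded in $L^\infty$.

## 4. The large solution

Let $q<4$. For $M=1$ we have $\varepsilon=\delta=(1+t)^{-1/2}<1$, and
$$t\delta^{q-2}=t(1+t)^{1-q/2}\to\infty\qquad(t\to\infty).$$
By Lemma 2, $(t,1)\in Z$ for all large $t$. On the other hand $(t_0,1)\in P$, because for that parameter $F(1)=t_0/q-1/3<0$.

Fix a large $t$. By (C2), choose $L>1$ so that $[t_0,t]\times\{L\}$ does not meet $G$. Consider the polygonal path
$$(t_0,1)\ \longrightarrow\ (t_0,L)\ \longrightarrow\ (t,L)\ \longrightarrow\ (t,1).$$
It starts in $P$ and ends in $Z$. These sets are open and disjoint, so the path meets $G$. The first segment misses $G$ by (C1), and the second misses it by the choice of $L$. Hence $(t,M)\in G$ for some $M>1$.

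Let $u_{t,2}$ be the corresponding positive radial solution. Since $M>1$, alternative (A) would give $t\lesssim1$. So for large $t$ alternative (B) holds, and $t\asymp h(M)$. Solving for $M=\|u_{t,2}\|_\infty$ gives the three rates in Theorem 1(ii). For $q=3$, note that $t\asymp M/\log(2+M)$ implies $\log(2+M)\asymp\log t$ for large $t$, so that $M\asymp t\log t$.

## 5. Ground states

In this section we also allow $t=0$ in $J_t$, $\mathcal N_t$ and $m(t)$.

For $u\ne0$, the function $s\mapsto J_t(su)$ on $[0,\infty)$ increases from $0$ to a unique maximum and then decreases. The maximum point is the only $s>0$ with $su\in\mathcal N_t$. Thus
$$m(t)=\inf_{u\neq0}\Phi_t(u),\qquad\Phi_t(u):=\max_{s>0}J_t(su).$$
Since $\Phi_t(u)$ is strictly decreasing in $t$, the function $m$ is nonincreasing. Fixing one $u$ and dropping the term $-\frac16\|su\|_6^6$ shows that $m(t)\lesssim t^{-2/(q-2)}$. For $a,b>0$,
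$$\max_{s>0}\Big(\frac a2s^2-\frac b6s^6\Big)=\frac13\Big(\frac a{b^{1/3}}\Big)^{3/2}.\tag{12}$$
Hence $m(0)=\frac13S^{3/2}$, where $S=\inf_{u\ne0}\|u\|^2/\|u\|_6^2>0$.

On $\mathcal N_t$ we have
$$\|u\|^2=t\|u\|_q^q+\|u\|_6^6,\qquad J_t(u)\ge\Big(\frac12-\frac1q\Big)\|u\|^2.\tag{13}$$
By the first relation and the Sobolev inequality, $\|u\|$ is bounded away from $0$ on $\mathcal N_t$, uniformly for bounded $t$.

Every minimizer of $J_t$ on $\mathcal N_t$ is a ground state. Indeed, the constraint $K(u)=J_t'(u)u$ satisfies $K'(u)u=(2-q)t\|u\|_q^q-4\|u\|_6^6<0$ on $\mathcal N_t$. Testing the Lagrange equation $J_t'(u)=\mu K'(u)$ with $u$ therefore gives $\mu=0$.

**Lemma 4.** *If $m(t)<m(0)$, then (1) has a positive radial ground state.*

*Proof.* Symmetrization does not increase $\Phi_t$, so there is a minimizing sequence of nonnegative radial functions $u_n\in\mathcal N_t$. It is bounded by (13). Along a subsequence, $u_n\to u$ weakly in $H^1$, strongly in $L^q$ and a.e., and
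$$\|u_n-u\|^2\to a,\qquad\|u_n-u\|_6^6\to b,\qquad\text{with } a\ge Sb^{1/3}.$$
Let $g(s)=\frac a2s^2-\frac b6s^6$. Passing to the limit in $J_t(su_n)\le J_t(u_n)$ by the Brezis–Lieb lemma, we get
$$J_t(su)+g(s)\le m(t)\qquad\text{for all }s>0.\tag{14}$$

Suppose $a>0$. Then there is $s_1>0$ with $g>0$ on $(0,s_1]$ and $g(s_1)\ge m(0)>m(t)$. This follows from (12) if $b>0$, and any large $s_1$ works if $b=0$. By (14), $J_t(s_1u)<0$. So $u\ne0$, and the maximum point $s_0$ of $s\mapsto J_t(su)$ lies in $(0,s_1)$. But then
$$J_t(s_0u)+g(s_0)>\Phi_t(u)\ge m(t),$$
which contradicts (14).

Hence $a=0$, so $u_n\to u$ in $H^1$. The limit is a nonnegative radial minimizer on $\mathcal N_t$, and thus a positive radial ground state. ∎

*Proof of Theorem 1.* Define
$$t_q^*=\inf\{t>0:\ m(t)<m(0)\}.$$
This is finite because $m(t)\to0$ as $t\to\infty$. By Lemma 4 and (C1), $t_q^*\ge t_0>0$.

*The case $t>t_q^*$.* Here $m(t)<m(0)$ by monotonicity. Lemma 4 gives a positive radial ground state $u_{t,1}$.

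*The case $0<t<t_q^*$.* Choose $t'\in(t,t_q^*)$. Then $m(t')=m(t)=m(0)$. A ground state $u$ for the parameter $t$ would give $m(t')\le\Phi_{t'}(u)<\Phi_t(u)=m(t)$, a contradiction.

*The case $t=t_q^*$, $q<4$.* Let $t_n\downarrow t$ and $u_n=u_{t_n,1}$. This sequence is bounded in $H^1$ by (13), and in $L^\infty$ by (C2). Along a subsequence it converges to some $u$ weakly in $H^1$ and strongly in $L^q$. By the $L^\infty$ bound, it also converges strongly in $L^6$. By (13),
$$t\|u\|_q^q+\|u\|_6^6=\lim\|u_n\|^2>0,$$
so $u\ne0$. For every $s>0$,
$$J_t(su)\le\liminf J_{t_n}(su_n)\le\liminf m(t_n)\le m(t).$$
Hence the positive multiple of $u$ that lies on $\mathcal N_t$ is a minimizer, and so a ground state. This proves (i).

*Large $t$, $q<4$.* By (13), $\|u_{t,1}\|_6^2\lesssim\|u_{t,1}\|^2\lesssim m(t)\to0$. This excludes alternative (B) for large $t$. So (A) holds, that is, $\|u_{t,1}\|_\infty\asymp t^{-1/(q-2)}$. Section 4 provides $u_{t,2}$ with the stated rate. The two solutions are distinct because $\|u_{t,1}\|_\infty<1<\|u_{t,2}\|_\infty$ for large $t$. This proves (ii). ∎

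**Remark.** The same argument gives more: for $q<4$, equation (1) has two positive radial solutions for *every* $t>t_q^*$.

Indeed, $m(t)<m(0)$, so by density $\Phi_t(\varphi)<m(0)$ for some $\varphi\in C_c^\infty(B_R)$ and some $R$. The proof of Lemma 4 applies unchanged in $H_0^1(B_R)$ and gives a positive radial solution of the Dirichlet problem in $B_R$. Its central value $M_0$ satisfies $(t,M_0)\in Z$. The path of Section 4, with $L>M_0$ and endpoint $(t,M_0)$, gives a point $(t,M)\in G$ with $M>M_0$. Since $(t,M)\in P$ for small $M$, connectedness gives another with $M<M_0$.
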